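# O'GRADY'S DESINGULARIZATION VIA A MORSE LEMMA

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

Fix a complex projective $K3$ surface $X$, an even integer $c\ge 4$ and a generic polarization. Semistable torsion-free sheaves on $X$ with rank two, $c_1=0$ and $c_2=c$ have a projective moduli space $\mathcal M_c$. By Mukai [Mk], the stable locus is smooth of dimension $4c-6$ and carries a non-degenerate holomorphic two-form $\sigma$. Its complement $\Sigma$ is the singular locus. O'Grady [O] raised the following problem:

$$\text{Can one desingularize }\mathcal M_c\text{ so that }\sigma\text{ extends to a symplectic form?}\tag{0.1}$$

His main theorem is that $\mathcal M_4$ has a projective symplectic desingularization. For $c\ge6$ he obtained a projective desingularization on which $\sigma$ degenerates along one irreducible divisor; a symplectic one is now known not to exist [KLS]. His construction performs Kirwan's blow-ups on a Quot-scheme and then contracts extremal rays of the quotient.

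Later proofs first determine the singularity of $\mathcal M_4$ at a sheaf $I_Z\oplus I_Z$. The difficulty is to show that the terms of degree at least three in the Kuranishi map do not affect it. Lehn and Sorger [LS] do this by proving a purity theorem for the module $T^1$ of a nilpotent orbit closure, which they use to trivialize a deformation to the normal cone. They conclude that the blow-up of $\Sigma$ is a symplectic desingularization. The other route is to prove that $R\mathrm{Hom}(F,F)$ is formal. This has been done with twistor families [KL], with uniqueness of dg enhancements [BZ], and with $L_\infty$ minimal models [BMM].

We will remove the higher terms by a change of coordinates, as in the Morse lemma. The Kuranishi map is an equivariant function of a tuple of $2\times2$ matrices. It vanishes on diagonal tuples, because the two summands of $I_Z\oplus I_Z$ deform freely. A comparison of monomials shows that an equivariant polynomial with this property is a sum of commutators with the given matrices. Such sums are exactly the first-order variations of the quadratic term, so the higher terms can be absorbed one degree at a time. This argument occupies Subsection 1.3, and it replaces the purity and formality theorems. Kirwan's procedure and Mori theory are not needed either.

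The argument works for every $c$, and we obtain both of O'Grady's existence theorems from the single blow-up of $\Sigma$. His description of the Mori cone of Kirwan's model belongs to his construction, and is neither used nor reproved.

### Organization of the paper.

**§1.** We prove the Morse lemma and deduce local models for $\mathcal M_c$.

**§2.** We prove that the blow-up of $\mathcal M_4$ along $\Sigma$ is smooth and symplectic. This completes the proof of the main theorem.

**§3.** For $c\ge6$ we prove that the blow-up is smooth, and we compute the divisor where $\sigma$ degenerates.

### Notation used throughout the paper.

We write $c=2n$. As in [O], the polarization $H$ is *$c$-generic*: a divisor $D$ with $D\cdot H=0$ and $D^2\ge -c$ is linearly equivalent to zero. Semistability is in the sense of Gieseker and Maruyama.

The strictly semistable locus $\Sigma\subset\mathcal M_c$ has its reduced structure. Its blow-up is
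$$\pi\colon\widetilde{\mathcal M}_c\to\mathcal M_c,$$
with exceptional divisor $\widetilde\Sigma$. Thus $\widetilde{\mathcal M}_c$ is projective.

A *formal map* between vector spaces is a formal sum of homogeneous polynomial maps. It is equivariant, or vanishes on a subspace, if each summand has that property.

We often use the following form of Hartogs' theorem. On a complex manifold, a holomorphic two-form defined off an analytic subset of codimension at least two extends across that subset. If the form is non-degenerate then so is its extension, since the zero set of the top exterior power is a divisor.

### Acknowledgments.

The computations of Subsection 1.1 are those of [O]. The idea of blowing up $\Sigma$, and of exploiting the vanishing of the Kuranishi map on diagonal tuples, is due to Lehn and Sorger [LS]. The local models and the resolution of the model for $c=4$ appear in [KL, LS], and the extension of $\sigma$ in §2 follows the outline in [LS]. The charts of §3 are modelled on the desingularization of Seshadri and Nori [Se] for bundles on curves, which Kiem and Li [KiL] related to Kirwan's. The contributions of this paper are the argument of Subsection 1.3 and the treatment of $c\ge6$ by one blow-up. We assume no result from the papers cited in this paragraph.

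## 1. Local structure of the moduli space.

### 1.1. Polystable sheaves and their Yoneda square.

A point of $\Sigma$ is represented by a sheaf $F=I_Z(D)\oplus I_{Z'}(-D)$ whose summands have the same Hilbert polynomial. Hence $D\cdot H=0$ and $\ell(Z)=\ell(Z')$. Since $c=\ell(Z)+\ell(Z')-D^2$, genericity gives $D\sim0$. Therefore
$$F=I_Z\oplus I_{Z'},\qquad [Z],[Z']\in X^{[n]}.$$
So $\Sigma$ is the image of $X^{[n]}\times X^{[n]}$ under a finite map, and is irreducible of dimension $2c$. Let $\Omega\subset\Sigma$ be the image of the diagonal; it has dimension $c$.

Set
$$G=\mathrm{Aut}(F)/\mathbf C^*,\qquad E=\mathrm{Ext}^1(F,F),\qquad \mathrm{Ob}=\ker\big(\mathrm{Tr}\colon \mathrm{Ext}^2(F,F)\to H^2(\mathcal O_X)\big).$$
The group $G$ acts on $E$ and $\mathrm{Ob}$ by conjugation. The Yoneda square
$$\mu\colon E\to \mathrm{Ob},\qquad \mu(e)=e\cup e,$$
is equivariant. Let $T\subset G$ be the image of the torus $\mathbf C^*\times\mathbf C^*$ that scales the two summands of $F$.

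Riemann–Roch gives $\chi(I_Z,I_{Z'})=2-c$. Together with Serre duality and the skew-symmetry of $\mathrm{Tr}(e\cup e')$ on $\mathrm{Ext}^1$, this yields the following descriptions.

*I. The case $Z\ne Z'$.* There is no $\mathrm{Hom}$ or $\mathrm{Ext}^2$ between the two summands. The space $U=\mathrm{Ext}^1(I_Z,I_{Z'})$ has dimension $c-2$, and its dual is $\mathrm{Ext}^1(I_{Z'},I_Z)$. We have $\mathrm{Ob}\cong\mathbf C$ and
$$E=\mathbf C^{2c}\oplus U\oplus U^*,\qquad \mu(t,\xi,\eta)=\eta(\xi).\tag{1.1.1}$$
The group $G=T=\mathbf C^*$ acts on the three summands with weights $0,1,-1$.

*II. The case $Z=Z'$.* The space $V=\mathrm{Ext}^1(I_Z,I_Z)$ has dimension $c$, and the Yoneda product is a symplectic form $\omega$ on it. The Ext-algebra of $F$ is that of $I_Z$ tensored with the algebra of $2\times 2$ matrices. Identify $W=\mathfrak{sl}_2$ with $\mathbf C^3$ so that the bracket becomes the cross product. Then $G=\mathrm{PGL}(2)$ becomes the group $\mathrm{SO}(W)$ of the dot product. We have $\mathrm{Ob}\cong W$ and
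$$E=V\oplus (V\otimes W),\qquad \mu\Big(t,\sum_r v_r\otimes f_r\Big)=\sum_{r<s}\omega(v_r,v_s)\,f_r\times f_s.\tag{1.1.2}$$
The fixed space of $T$ is $E^T=V\oplus(V\otimes W^T)$, where $W^T$ is a non-isotropic line.

A basis of $V$ identifies $a\in V\otimes W$ with a tuple $(a_1,\dots,a_c)$ of vectors of $W$. For a symplectic basis,
$$\mu(t,a)=a_1\times a_2+\dots+a_{c-1}\times a_c.\tag{1.1.3}$$

### 1.2. The Kuranishi map.

The next statement is standard deformation theory (compare [LS, 4.1–4.2]). We include its derivation.

**(1.2.1) Proposition.** *There is a $G$-equivariant formal map $\kappa\colon E\to\mathrm{Ob}$ such that:*

1. *$\widehat{\mathcal O}_{\mathcal M_c,[F]}\cong\big(\mathbf C[[E]]/(\kappa)\big)^G$, where $(\kappa)$ is the ideal generated by the components of $\kappa$;*
2. *$\kappa=\mu+(\text{terms of degree}\ge3)$;*
3. *$\kappa$ vanishes on $E^T$.*

We use the obstruction theory of coherent sheaves ([Ak], [HL, §§2.A, 4.5]). Let $A'\to A$ be a surjection of local Artin $\mathbf C$-algebras whose kernel $K$ is killed by the maximal ideal. A deformation of a sheaf $F$ over $A$ has an obstruction class in $\mathrm{Ext}^2(F,F)\otimes K$, with the following properties.

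- It vanishes exactly when the deformation lifts to $A'$.
- It is natural for maps of extensions and for automorphisms of $F$.
- Its trace is the obstruction class of the determinant. This is zero on $X$, because $H^1(\mathcal O_X)=0$.
- For a first-order deformation $e$ and $A'=\mathbf C[\epsilon]/(\epsilon^3)$, it equals $(e\cup e)\epsilon^2$, with a suitable sign convention.

In particular $I_Z$ is unobstructed, as the trace is injective on $\mathrm{Ext}^2(I_Z,I_Z)$. As usual, these facts are applied to complete local rings by working modulo a high power of the maximal ideal, using the Artin–Rees lemma.

**Proof of (1.2.1).** *I. The slice.* Write $\mathcal M_c=Q/\!/\mathrm{PGL}(m)$ as in [HL, §4.3]. Here $k\gg0$, and $Q$ parametrizes semistable quotients $\mathcal O_X(-k)^m\to F'$ inducing an isomorphism $\mathbf C^m\cong H^0(F'(k))$. A point $x\in Q$ representing $F$ has closed orbit and stabilizer $G$. Luna's theorem [Lu] gives a locally closed affine $G$-invariant subscheme $\mathcal S\ni x$ such that
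$$\mathrm{PGL}(m)\times_G\mathcal S\to Q\qquad\text{and}\qquad \mathcal S/\!/G\to\mathcal M_c$$
are étale. Put $R=\widehat{\mathcal O}_{\mathcal S,x}$. Taking invariants of a reductive group commutes with completion at a fixed point, so $\widehat{\mathcal O}_{\mathcal M_c,[F]}\cong R^G$.

Since $H^1(F(k))=0$, sections of $F(k)$ lift along deformations. Hence the tautological family on $Q$ is versal at $x$. So is its restriction to $\mathcal S$, because $\mathrm{GL}(m)\times\mathcal S\to Q$ is smooth. Applying $\mathrm{Hom}(-,F)$ to the presentation of $F$ gives an exact sequence $\mathfrak{gl}_m\to T_xQ\to E\to0$, whence $T_x\mathcal S\cong E$. By reductivity we can write, equivariantly,
$$R=P/\mathfrak a,\qquad P=\mathbf C[[E]],\qquad \mathfrak a\subset\mathfrak m^2,$$
where $\mathfrak m$ is the maximal ideal of $P$.

*II. The equations.* The group $\mathrm{Aut}(F)\subset \mathrm{GL}(m)$ acts on the family over $R$. So the obstruction to lifting this family to $P/\mathfrak m\mathfrak a$ is a $G$-invariant element of $\mathrm{Ob}\otimes\mathfrak a/\mathfrak m\mathfrak a$. Lift it to an invariant $\kappa\in\mathrm{Ob}\otimes\mathfrak a$.

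The family lifts to $R'=P/(\mathfrak m\mathfrak a+(\kappa))$, so versality gives a section of $R'\to R$. The section is surjective on cotangent spaces, hence surjective. Thus $R'=R$, and $\mathfrak a=(\kappa)$ by Nakayama's lemma. This proves (1).

For (2), apply naturality to the homomorphism $P\to\mathbf C[\epsilon]/(\epsilon^3)$ given by evaluation at $\epsilon e$.

*III. The fixed locus.* Let a bar denote restriction to $\overline P=\mathbf C[[E^T]]$. The torus $\mathbf C^*\times\mathbf C^*$ acts trivially on $\overline P/\overline{\mathfrak a}$. Its weights therefore split the family over this ring into a deformation of $I_Z$ and a deformation of $I_{Z'}$. Both lift to $\overline P/\overline{\mathfrak m}\,\overline{\mathfrak a}$. By naturality the components of $\overline\kappa$ lie in $\overline{\mathfrak m}\,\overline{\mathfrak a}$. They generate $\overline{\mathfrak a}$, so $\overline{\mathfrak a}=0$. This proves (3). **q.e.d.**

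### 1.3. The Morse lemma.

Let $G,T,E,\mu$ be as in (1.1.1) or (1.1.2). No sheaves occur in this subsection.

**(1.3.1) Proposition.** *Let $\kappa=\mu+(\text{terms of degree}\ge3)$ be a $G$-equivariant formal map that vanishes on $E^T$. Then $\kappa\circ\phi=\mu$ for some $G$-equivariant formal automorphism $\phi$ of $E$.*

The proof rests on a division property.

**(1.3.2) Lemma.** *Let $\psi\colon E\to\mathrm{Ob}$ be an equivariant polynomial map, homogeneous of degree $d\ge 1$ and vanishing on $E^T$. Then there is an equivariant polynomial map $h\colon E\to E$, homogeneous of degree $d-1$, such that*
$$\psi(e)=d\mu_e(h(e)).$$

**Proof.** Let $L\subset\mathbf C[E]\otimes\mathrm{Ob}$ be the submodule generated by the partial derivatives of $\mu$. It suffices to prove that $\psi\in L$. Indeed, this gives a polynomial solution $h$, which we may replace by the $G$-invariant component of its part of degree $d-1$.

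In Case I, $L$ is the ideal of $E^T=\{\xi=\eta=0\}$, and we are done.

In Case II, let $w_1,w_2,w_3$ be the standard basis of $W$, and write $a_i=\sum_r a_{ir}w_r$. By (1.1.3), $L$ is generated by the products $a_i\times w_l$, that is, by the elements
$$a_{ir}w_s-a_{is}w_r.\tag{$*$}$$
Let $\rho$ be the linear map defined on $\mathbf C[E]\otimes W$ by the substitution
$$t\mapsto t,\qquad a_{ir}\mapsto\lambda_iu_r,\qquad w_s\mapsto u_s,$$
where the $\lambda_i$ and $u_r$ are new variables. Thus
$$\rho(\psi)=\psi(t,\lambda_1u,\dots,\lambda_cu)\cdot u.$$
Every non-isotropic $u\in W$ is $G$-conjugate to a vector of $W^T$. Since $\psi$ is equivariant and vanishes on $E^T$, we get $\rho(\psi)=0$.

It remains to see that $\ker\rho\subset L$. The map $\rho$ takes monomials
$$t^\alpha\,a_{i_1r_1}\cdots a_{i_kr_k}\,w_{r_0}$$
to monomials. Its kernel is therefore spanned by differences of monomials with the same image. Two such monomials differ by a permutation of $r_0,\dots,r_k$. By $(*)$, exchanging $r_0$ with any $r_j$ does not change a monomial modulo $L$, and these exchanges generate all permutations. **q.e.d.**

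**Proof of (1.3.1).** Suppose that $\kappa=\mu+\psi+(\text{terms of degree}>d)$, with $\psi$ homogeneous of degree $d\ge3$. Take $h$ as in (1.3.2), and put $\phi_d(e)=e-h(e)$. Since $2d-2>d$, modulo terms of degree $>d$ we have
$$\kappa(\phi_d(e))\equiv\mu(e)-d\mu_e(h(e))+\psi(e)=\mu(e).$$
The map $\phi_d$ is equivariant, so it preserves $E^T$. Hence $\kappa\circ\phi_d$ again satisfies the hypotheses, and we may continue with $d+1$. As $\phi_d$ is the identity modulo terms of degree $\ge d-1$, the compositions $\phi_3\circ\phi_4\circ\cdots\circ\phi_d$ converge formally to the required $\phi$. **q.e.d.**

### 1.4. The local models.

We now describe the scheme $\mu^{-1}(0)/\!/G$.

*I. The case $Z\neq Z'$.* The quadric $\eta(\xi)=0$ is reduced, and the invariants are generated by $t$ and $\xi\otimes\eta$. Hence $\mu^{-1}(0)/\!/G=\mathbf C^{2c}\times N_\Sigma$, where
$$N_\Sigma=\{\xi\otimes\eta\in \mathrm{End}(U)\mid \eta(\xi)=0\}.$$
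This is the cone over the incidence variety $\Gamma\subset\mathbf P(U)\times\mathbf P(U^*)$ in its Segre embedding. The variety $\Gamma$ is smooth and connected, and is not a linear space. So $N_\Sigma$ is singular exactly at its vertex.

*II. The case $Z=Z'$.* Let $\Lambda\subset V\otimes W$ be the zero scheme of $\mu$, and set $N_\Omega=\Lambda/\!/G$. Then $\mu^{-1}(0)/\!/G=V\times N_\Omega$. If $f_1,f_2,f_3$ is a basis of $W$, so are the $f_r\times f_s$ with $r<s$. Hence (1.1.2) gives
$$\sum_r v_r\otimes f_r\in\Lambda\iff\omega(v_r,v_s)=0\ \text{ for all }r,s.\tag{1.4.1}$$
Thus $\Lambda$ is swept out by the $\mathrm{Sp}(V)$-translates of $A\otimes W$, for $A\subset V$ Lagrangian, and it is irreducible.

At a tensor $a$ of rank at least two, the image of $d\mu_a$ is $\sum_i a_i\times W=W$. So $\Lambda$ is smooth of codimension three at such points. It is therefore a generically reduced complete intersection, hence reduced. It follows that $N_\Omega$ is reduced and irreducible.

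By the first fundamental theorem for $\mathrm{SO}(3)$ [W], the ring $\mathbf C[N_\Omega]$ is generated by the determinants $\det(a_i,a_j,a_k)$ and the entries of the symmetric matrix
$$q=(a_i\cdot a_j)\in S^2V.$$
Let $N_1\subset N_\Omega$ be the image of the tensors of rank at most one, with its reduced structure.

**(1.4.2) Lemma.** *The variety $N_1$ is irreducible of dimension $c$. Its ideal $J$ is generated by the functions*
$$(a_i\times a_j)\cdot a_k,\qquad (a_i\times a_j)\cdot(a_k\times a_l)=q_{ik}q_{jl}-q_{il}q_{jk}.$$
*The complement $N_\Omega\setminus N_1$ is smooth.*

**Proof.** These functions vanish on $N_1$. The $2\times2$ minors of a symmetric matrix generate the ideal of the Veronese cone $\{v^2\mid v\in V\}$. Hence $q$ embeds the zero scheme of our functions in that cone. Since $N_1$ already maps onto the cone, the zero scheme is isomorphic to the cone and equals $N_1$.

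Suppose one of the functions is non-zero at $a\in\Lambda$. Then $a$ has rank at least two, so $\Lambda$ is smooth at $a$. Moreover the $a_i$ and their cross products span $W$, so $a$ has trivial stabilizer. Thus $N_\Omega\setminus N_1$ is the quotient of a smooth variety by a free action, and it is smooth by Luna's theorem. **q.e.d.**

**(1.4.3) Proposition.** *The scheme $\mathcal M_c$ is reduced, of pure dimension $4c-6$, and has singular locus $\Sigma$. The analytic germ of the pair $(\mathcal M_c,\Sigma)$ is isomorphic to the germ at the origin of:*

1. *$(\mathbf C^{2c}\times N_\Sigma,\ \mathbf C^{2c}\times\{0\})$, at a point of $\Sigma\setminus\Omega$;*
2. *$(V\times N_\Omega,\ V\times N_1)$, at a point of $\Omega$.*

**Proof.** By (1.2.1) and (1.3.1), the completed local ring of $\mathcal M_c$ at $[F]\in\Sigma$ is that of $\mu^{-1}(0)/\!/G$ at the origin. Two pointed $\mathbf C$-schemes of finite type with isomorphic completed local rings have a common étale neighbourhood [A, Cor. 2.6]. So the analytic germs of $\mathcal M_c$ are as stated. In particular $\mathcal M_c$ is reduced.

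By Case I, $\mathcal M_c$ is singular along $\Sigma\setminus\Omega$, hence along its closure $\Sigma$. The stable locus is smooth, so the singular locus is exactly $\Sigma$. This proves (1). It also shows that the stable locus is dense, which gives the dimension.

The singular locus of $V\times N_\Omega$ corresponds to $\Sigma$ near the origin, so it has dimension at least $2c$. By (1.4.2) it lies in $V\times N_1$, which is irreducible of dimension $2c$. The two are therefore equal, which proves (2). **q.e.d.**

Consequently $\pi$ is birational, and it can be studied on the two local models.

## 2. The blow-up of $\mathcal M_4$.

Throughout this section $c=4$.

**(2.0.1) Theorem.** *The map $\pi\colon\widetilde{\mathcal M}_4\to\mathcal M_4$ is a projective desingularization, and $\sigma$ extends to a symplectic form on $\widetilde{\mathcal M}_4$.*

### 2.1. Smoothness.

Since $\dim U=2$, the variety $N_\Sigma$ is the quadric cone $\mathbf C^2/\pm1$. Its blow-up at the vertex is smooth.

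For the other model, let $\mathbf{Gr}^\omega$ be the Grassmannian of Lagrangian planes in $V$. It is a smooth quadric threefold.

**(2.1.1) Lemma.** *The blow-up of $N_\Omega$ along $N_1$ is the total space of the vector bundle*
$$\{(q,A)\in S^2V\times \mathbf{Gr}^\omega\mid q\in S^2A\}\to\mathbf{Gr}^\omega.$$
*Its fiber over the origin of $N_\Omega$ is the zero section.*

**Proof.** Isotropic subspaces of $V$ have dimension at most two, so by (1.4.1) the determinants $\det(a_i,a_j,a_k)$ vanish on $\Lambda$. Hence $q$ embeds $N_\Omega$ in $S^2V$. Since $q(\sum v_r\otimes w_r)=\sum v_r^2$, the image is the union of the spaces $S^2A$ for $A\in\mathbf{Gr}^\omega$.

By (1.4.2), $J$ is generated by the entries of $\wedge^2q$. The blow-up is therefore the closure of the graph of $q\mapsto[\wedge^2q]$. If $q\in S^2A$ has rank two, then $[\wedge^2q]$ is the image of $A$ under the Plücker embedding followed by the quadratic Veronese embedding. So the graph is identified with the dense open subset $\{\mathrm{rk}\,q=2\}$ of the vector bundle. The bundle is closed in $N_\Omega\times\mathbf{Gr}^\omega$, and the lemma follows. **q.e.d.**

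By (1.4.3), $\widetilde{\mathcal M}_4$ is smooth of dimension $10$, and
$$\dim\pi^{-1}(\Omega)=4+3=7.\tag{2.1.2}$$

### 2.2. Proof of Theorem (2.0.1).

It remains to extend $\sigma$. Near a point of $\Sigma\setminus\Omega$, identify $\mathcal M_4$ with $\mathbf C^8\times(\mathbf C^2/\pm1)$. Let $(t,z_1,z_2)$ be coordinates on $\mathbf C^8\times\mathbf C^2$. By Hartogs' theorem, the pull-back of $\sigma$ extends across $\{z=0\}$ as a non-degenerate form.

The extension is invariant under $z\mapsto-z$. It is therefore a combination of the forms
$$dt_i\wedge dt_j,\qquad dt_i\wedge z_k\,dz_l,\qquad dz_1\wedge dz_2,$$
with invariant holomorphic coefficients. Its fifth power is an invariant unit times $dt_1\wedge\dots\wedge dt_8\wedge dz_1\wedge dz_2$.

One of the two symmetric charts of the blow-up has coordinates $t$, $u=z_1^2$ and $s=z_2/z_1$. In it,
$$z_1dz_1=\tfrac12du,\qquad z_1dz_2=u\,ds+\tfrac12s\,du,\qquad z_2dz_l=s\,z_1dz_l,\qquad dz_1\wedge dz_2=\tfrac12du\wedge ds.$$
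Hence $\sigma$ extends to a non-degenerate holomorphic form on $\widetilde{\mathcal M}_4\setminus\pi^{-1}(\Omega)$. By (2.1.2) and Hartogs' theorem, it extends non-degenerately to $\widetilde{\mathcal M}_4$. The extension is closed, as is every holomorphic form on a projective manifold. **q.e.d.**

**(2.2.1) Remark.** Every projective symplectic desingularization $\mathcal M'$ of $\mathcal M_4$, and in particular O'Grady's, is isomorphic to $\widetilde{\mathcal M}_4$. The argument is a standard one (compare [FN, Thm. 2.2]).

Both canonical bundles are trivial, so the two manifolds are isomorphic in codimension one. Let $D$ be the transform on $\widetilde{\mathcal M}_4$ of a very ample divisor of $\mathcal M'$. The fibers of $\pi$ over $\Sigma\setminus\Omega$ form a connected family of conics sweeping out a divisor. A general one therefore meets the open set where the two manifolds agree, and $D$ has positive degree on all of them. These conics specialize to effective cycles in each fiber over $\Omega$, and such a fiber is a quadric threefold, of Picard number one. Thus $D$ is $\pi$-ample, and both manifolds equal $\mathbf{Proj}\bigoplus_{k\ge0}\pi_*\mathcal O(kD)$.

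## 3. The blow-up of $\mathcal M_c$, for $c\ge6$.

**(3.0.1) Theorem.** *Let $c\ge6$. The map $\pi\colon\widetilde{\mathcal M}_c\to\mathcal M_c$ is a projective desingularization, and $\widetilde\Sigma$ is irreducible. The form $\sigma$ extends to a holomorphic two-form $\widetilde\sigma$ on $\widetilde{\mathcal M}_c$, with*
$$\mathrm{div}\big(\wedge^{2c-3}\widetilde\sigma\big)=(c-4)\widetilde\Sigma.$$

### 3.1. Charts over $\Omega$.

**(3.1.1) Proposition.** *The blow-up of $N_\Omega$ along $N_1$ is smooth, and its fiber over the origin has codimension at least three.*

**Proof.** *I. The charts.* Choose any basis of $V$, not necessarily symplectic, and choose $k\in\{2,3\}$. Put
$$f_1=a_1,\qquad f_2=a_2,\qquad f_3=\begin{cases}a_1\times a_2&\text{if }k=2,\\ a_3&\text{if }k=3,\end{cases}\qquad \Delta=\det(f_1,f_2,f_3).$$
For $k=2$ we have $\Delta=q_{11}q_{22}-q_{12}^2$. The $2\times2$ minors of a generic symmetric matrix span an irreducible $\mathrm{GL}(V)$-module, which is thus spanned by the translates of this one minor. By (1.4.2), the functions $\Delta$ generate $J$ as the choices vary. The blow-up is therefore covered by the charts
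$$B=\mathrm{Spec}\,\mathbf C[N_\Omega][J/\Delta],\qquad\Delta\neq0.$$

*II. Coordinates.* Fix a chart. Set $f_r^*=f_{r+1}\times f_{r+2}$, with indices modulo $3$, and define
$$v_{ri}=\frac{f_r^*\cdot a_i}{\Delta},\qquad p_{rs}=\frac{f_r^*\cdot f_s^*}{\Delta}.$$
The numerators are invariants that vanish on tensors of rank at most one. They lie in $J$, so these functions are regular on $B$. Write $v_r=(v_{r1},\dots,v_{rc})\in V$. Where $\Delta\ne0$, Cramer's rule gives
$$a=\sum_rv_r\otimes f_r,\qquad f_r^*=\sum_sp_{rs}f_s.\tag{3.1.2}$$

Let $Y\subset V^3$ be the scheme defined by
$$\omega(v_r,v_s)=0\ \text{ for all } r,s,\qquad v_{ri}=\delta_{ri}\ \text{ for } i\le k.$$
Let $\Pi$ be the affine space of symmetric $3\times3$ matrices, where for $k=2$ we require the last row to be $(0,0,1)$. By (3.1.2) and (1.4.1) we have a morphism
$$(v,p)\colon B\to Y\times\Pi.$$

*III. The target is smooth.* Regard $\Lambda$ as the scheme of pairwise $\omega$-orthogonal triples in $V$. Taking the first $k$ coordinates of each vector defines a $\mathrm{GL}(3)$-equivariant map from $\Lambda$ to the space of $3\times k$ matrices. The matrices of rank $k$ form one open orbit. Its preimage consists of triples of rank at least two, so it is smooth by Subsection 1.4. By generic smoothness and equivariance, all fibers over this orbit are smooth, and $Y$ is one of them.

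*IV. The morphism is a closed embedding.* Let $g=(f_r\cdot f_s)$. We have $\det g=\Delta^2$, and (3.1.2) gives $pg=\Delta\cdot\mathrm{Id}$. Hence
$$\Delta=\det p,\qquad g=\mathrm{adj}(p).\tag{3.1.3}$$
By (3.1.2), $a_i$ is a combination of the $f_r$, and $a_i\times a_j$ is a combination of the $f_r^*$, with coefficients polynomial in $v$. Therefore $\Delta$ and the functions
$$a_i\cdot a_j,\qquad \frac{(a_i\times a_j)\cdot a_l}{\Delta},\qquad\frac{(a_i\times a_j)\cdot(a_l\times a_m)}{\Delta}$$
are polynomials in $v$ and $p$. They generate $\mathbf C[B]$.

*V. The image is dense.* Let $(v,p)\in Y\times\Pi$ with $\det p\ne0$. Choose a basis $f$ of $W$ with Gram matrix $\mathrm{adj}(p)$. Then $(\det f)^2=(\det p)^2$. Replacing $f$ by $-f$ if necessary, we may assume that $\det f=\det p$. It follows that $f_r^*=\sum_sp_{rs}f_s$, since both sides have the same dot products with $f_1,f_2,f_3$.

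The tensor $a=\sum v_r\otimes f_r$ lies in $\Lambda$, and $a_i=f_i$ for $i\le k$. If $k=2$, the condition on the last row of $p$ gives $f_3=a_1\times a_2$. So $f$ is the frame attached to $a$ in Step I, and $a$ defines a point of $B$ mapping to $(v,p)$.

Steps III–V show that $B\cong Y\times\Pi$ is smooth. Over the origin of $N_\Omega$ we have $g=0$, so $\mathrm{rk}\,p\le1$ by (3.1.3). For $k=3$ this defines a threefold in $\Pi\cong\mathbf C^6$, and for $k=2$ it defines a point in $\Pi\cong\mathbf C^3$. In both cases the codimension is three. **q.e.d.**

### 3.2. Proof of Theorem (3.0.1).

The blow-up of $N_\Sigma$ at its vertex is the total space of the tautological line bundle on $\Gamma$, so it is smooth. By (1.4.3) and (3.1.1), $\widetilde{\mathcal M}_c$ is smooth. Since $\dim N_\Omega=3c-6$, the fibers of $\pi$ over $\Omega$ have dimension at most $3c-9$. Therefore
$$\mathrm{codim}\,\pi^{-1}(\Omega)\ge3.\tag{3.2.1}$$
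Over the irreducible variety $\Sigma\setminus\Omega$, the divisor $\widetilde\Sigma$ is a locally trivial analytic fibration with smooth connected fiber $\Gamma$. By (3.2.1) it has no component over $\Omega$. Hence it is irreducible.

To extend $\sigma$, consider the vector bundle
$$N'=\{(\ell,b)\mid \ell\in\mathbf P(U),\ b\in\mathrm{Hom}(U/\ell,\ell)\}\to\mathbf P(U),$$
of rank $c-3\ge3$. The map $(\ell,b)\mapsto b$ identifies the complement of the zero section with $N_\Sigma\setminus\{0\}$. The projectivization of $N'$ is $\Gamma$. So the blow-up of $N'$ along the zero section is the blow-up of $N_\Sigma$ at the vertex.

Work over a neighbourhood of a point of $\Sigma\setminus\Omega$. By Hartogs' theorem, $\sigma$ extends to a non-degenerate form on the corresponding open subset of $\mathbf C^{2c}\times N'$. Its pull-back to the blow-up is holomorphic. The Jacobian determinant of a blow-up with smooth center of codimension $c-3$ vanishes to order $c-4$ along the exceptional divisor, and nowhere else. This proves the assertions about $\widetilde\sigma$ outside $\pi^{-1}(\Omega)$. By (3.2.1) the form extends across $\pi^{-1}(\Omega)$, and the equality of divisors holds everywhere. **q.e.d.**

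## References.

[A] M. Artin. *Algebraic approximation of structures over complete local rings*, Publ. Math. IHES 36 (1969), 23–58.

[Ak] I. V. Artamkin. *On deformation of sheaves*, Math. USSR Izvestiya 32 (1989), 663–668.

[BMM] R. Bandiera, M. Manetti, F. Meazzini. *Formality conjecture for minimal surfaces of Kodaira dimension 0*, Compositio Math. 157 (2021), 215–235.

[BZ] N. Budur, Z. Zhang. *Formality conjecture for K3 surfaces*, Compositio Math. 155 (2019), 902–911.

[FN] B. Fu, Y. Namikawa. *Uniqueness of crepant resolutions and symplectic singularities*, Ann. Inst. Fourier 54 (2004), 1–19.

[HL] D. Huybrechts, M. Lehn. *The geometry of moduli spaces of sheaves*, 2nd ed., Cambridge University Press (2010).

[KL] D. Kaledin, M. Lehn. *Local structure of hyperkähler singularities in O'Grady's examples*, Moscow Math. J. 7 (2007), 653–672.

[KLS] D. Kaledin, M. Lehn, Ch. Sorger. *Singular symplectic moduli spaces*, Invent. Math. 164 (2006), 591–614.

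[KiL] Y.-H. Kiem, J. Li. *Desingularizations of the moduli space of rank 2 bundles over a curve*, Math. Ann. 330 (2004), 491–518.

[LS] M. Lehn, Ch. Sorger. *La singularité de O'Grady*, J. Algebraic Geom. 15 (2006), 753–770.

[Lu] D. Luna. *Slices étales*, Mém. Soc. Math. France 33 (1973), 81–105.

[Mk] S. Mukai. *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984), 101–116.

[O] K. G. O'Grady. *Desingularized moduli spaces of sheaves on a K3, I*, arXiv:alg-geom/9708009. See also J. reine angew. Math. 512 (1999), 49–117.

[Se] C. S. Seshadri. *Desingularisation of the moduli varieties of vector bundles on curves*, with an appendix by M. V. Nori, Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977), 155–184.

[W] H. Weyl. *The classical groups*, Princeton University Press (1946).
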